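\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\w}{\omega}
\renewcommand{\l}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{cor}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}

\title[The image of the Schwarz map]
{The image of the Schwarz map of Lauricella's $F_D$}
\author{Claude}
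\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the image of the Schwarz map of Lauricella's system
$\cF_D(a,b,c)$ in $m\ge2$ variables, when its projective monodromy group
is irreducible and infinite. If the parameters are not all real, or if
the integrand of the Euler integral is not square integrable, we prove
that the image is the whole projective space $\P^m$. In the remaining
case, we prove that it is the set of positive lines of the intersection
form, with finitely many exceptions for each $m$. This gives an analogue
of Haupt's theorem on periods for affine structures on the sphere with
prescribed complex cone angles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ratio of two solutions to the Gauss hypergeometric equation with real
parameters maps a half plane to a circular triangle, and its values can be
found by reflecting this triangle. Lauricella's system $\cF_D(a,b,c)$ has
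$m$ variables and rank $m+1$, so the ratio of its solutions gives a map
$$S:\wt X\longrightarrow\P^m$$
from the universal covering of the complement $X$ of its singular locus.
It is called the Schwarz map. Its components are integrals of
$$\w=t^{b_1+\cdots+b_m-c}(t-x_1)^{-b_1}\cdots(t-x_m)^{-b_m}(t-1)^{c-a-1}dt,$$
whose orders at $0,x_1,\dots,x_m,1,\infty$ are
\begin{equation}\label{eq:mu}
\mu=\Big(\sum_{i=1}^m b_i-c,\,-b_1,\dots,-b_m,\,c-a-1,\,a-1\Big).
\end{equation}
Using relative twisted homology and cohomology groups, Matsumoto \cite{Ma}
shows that the Wronskian of these integrals never vanishes, whatever the
parameters are. Thus $S$ is always locally biholomorphic. The corresponding
global problem is to find the open set
$$\Omega=S(\wt X)\subset\P^m,$$
that is, to decide which vectors occur as periods.

When all $\mu_i$ lie in $(-1,0)$, the set $\Omega$ is dense in a complex
ball. This is the case studied by Picard, Terada \cite{Te}, Deligne and
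Mostow \cite{DM} and Thurston \cite{Th}. More generally, if the $\mu_i$ are
real non-integers greater than $-1$, then $\w$ is square integrable, and
$\Omega$ lies in the set $\B$ of positive lines of a Hermitian form; see
Veech \cite{V}. The systems with finite monodromy are listed in \cite{Sa}
and \cite{CW}, and for them $S$ is algebraic. Beyond the ball case and the
algebraic case, we know of no earlier determination of $\Omega$ for $m\ge2$.

In this paper, we treat arbitrary complex parameters for which the system
is irreducible, that is, for which no $\mu_i$ is an integer. Suppose that
$m\ge2$ and that the projective monodromy group $\Gamma$ is infinite.
We prove in Theorems \ref{th:nonreal}, \ref{th:pole} and \ref{th:L2} that
\begin{equation}\label{eq:main}
\Omega=\left\{
\begin{array}{ll}
\P^m&\textrm{if some $\mu_i$ is not real},\\
\P^m&\textrm{if $\mu$ is real and some $\mu_i<-1$},\\
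\B&\textrm{if $\mu$ is real, all $\mu_i>-1$, and $\mu\notin E_m$},
\end{array}\right.
\end{equation}
where $E_m$ is a finite set of rational vectors. The first two lines have
no exceptions: not a single value is omitted, even when $\Gamma$ is an
arithmetic lattice. In the third line exceptions do occur. For non-real
$\mu$ with some integral entries, we also show that the omitted values lie
in $m+1$ hyperplanes.

A primitive of $\w$ is the developing map of an affine structure on the
sphere with cone angles $2\pi(\mu_i+1)$. Hence (\ref{eq:main}) describes
the holonomy representations of such structures (Corollary \ref{cor:hol}).
Problems of this kind go back to Haupt \cite{H}. Ghazouani \cite{Gh} and
Le Fils \cite{LF} determine the holonomies of branched affine structures on
closed surfaces of higher genus, where the cone angles are multiples of
$2\pi$. Faraco and Gupta \cite{FG} realize affine representations of
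punctured surfaces without prescribing the exponents. Here all exponents
are prescribed, no further singular point is allowed, and the space of
structures has the same dimension as the space of holonomies.

We take from Kapovich \cite{Kap} and from \cite{Gh} the strategy of using
the dynamics of $\Gamma$ on the open invariant set $\Omega$. When $\Gamma$
is discrete, density of almost all orbits does not give every point. We
use instead that a non-empty closed invariant set must contain the limit
set of $\Gamma$. For real $\mu$, this leads us to look for a configuration
at which the regularized area $\iint|\w|^2$ vanishes. Our main step
(Theorem \ref{th:sign}) shows that one exists whenever some $\mu_i<-1$ and
the Hermitian form is indefinite. We prove it by deforming the exponents.
Singular points may coalesce during the deformation and produce integral
exponents, and there we need the results of \cite{Ma} in their full
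generality. For non-real $\mu$, we use an analytic version of the gluing
along loxodromic curves of Gallo, Kapovich and Marden \cite{GKM}.

We do not determine the omitted values when $\Gamma$ is finite, when
$\mu\in E_m$, or when some $\mu_i$ is an integer. For $\mu\in\Z^{m+3}$,
the last problem contains the Hurwitz existence problem for rational
functions.

\section{The Schwarz map and the regularized area}

In this section, we fix notation and recall the results of \cite{Ma}
and \cite{DM} that we need. We treat the $n=m+3$ singular points on an
equal footing and number them $x_1,\dots,x_n$ in any convenient order.
We also allow $n=3$. Let $X$ be the space of $n$ distinct points of $\P^1$
modulo projective transformations. For $\mu\in\C^n$ with $\sum_i\mu_i=-2$,
we set
$$\w=\w_x=\prod_{i=1}^n(t-x_i)^{\mu_i}dt,$$
where the factor with $x_i=\infty$ is omitted. A projective change of $t$
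multiplies $\w$ by a non-zero constant. We put
$$N=n-2,\quad \l_i=e^{2\pi\ii\mu_i},\quad
\mu_I=\sum_{i\in I}\mu_i,\quad \l_I=\prod_{i\in I}\l_i,$$
and call $\mu$ \emph{non-integral} if no $\mu_i$ belongs to $\Z$.

Let $\N_0=\{0,1,2,\dots\}$, $D=\{x_i\mid\mu_i\in\N_0\}$ and
$T=\P^1-\{x_i\mid\mu_i\notin\N_0\}$. Let $\cL$ be the local system on $T$
defined by the branches of $\w$. The relative twisted cohomology group
$V=H^1(T,D;\cL)$ is dual to $H_1(T,D;\cL)$. We identify these groups for
all $x\in\wt X$ by continuation. Integration of $\w_x$ gives the period
vector $[\w_x]\in V$.

\begin{theorem}[{\cite[Theorem 3.1, Theorem 8.2 and its proof]{Ma}}]
\label{th:local}
For $n\ge4$ and any $\mu$, we have $\dim V=N$, and the map
$\C^\times\times\wt X\ni(\kappa,x)\mapsto\kappa[\w_x]\in V$
is locally biholomorphic.
\end{theorem}

This also holds for $n=3$ if $\mu_3\notin\Z$. Indeed, for
$x=(0,1,\infty)$ the only period is a non-zero multiple of the beta value
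$B(\mu_1+1,\mu_2+1)\ne0$, unless $\mu_1$ or $\mu_2$ is a negative integer.
If $\mu_1$ is one, it is a non-zero multiple of the residue
$\binom{\mu_2}{-\mu_1-1}\ne0$.

The Schwarz map $S:\wt X\to\P(V)$ sends $x$ to the line through $[\w_x]$.
Its image $\Omega$ is open and is invariant under the projective monodromy
group $\Gamma\subset PGL(V)$.

\begin{lemma}\label{lem:exact}
Suppose that $\w=dF$, where $F$ is a rational function times $\w/dt$.
Then $F(x_i)\ne0$ for some $x_i\in D$.
\end{lemma}

\begin{proof}
Otherwise $F$ has order $\mu_i+1\ne0$ at every $x_i$. The rational
$1$-form $dF/F$ then has at least $n\ge3$ poles and no zeros, which is
impossible on $\P^1$.
\end{proof}

In the rest of this section, $\mu$ is real and no $\mu_i$ is a negative
integer. We write $|\w|^2=\frac{\ii}{2}\w\wedge\overline\w$. Take disjoint
small discs $\Delta_i$ around the $x_i$, and let $F_i$ be the primitive of
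$\w$ on $\Delta_i$ of the form $(t-x_i)^{\mu_i+1}\times$(holomorphic). The
\emph{regularized area} is
\begin{equation}\label{eq:area}
A(\w)=\iint_{\P^1-\bigcup_i\Delta_i}|\w|^2
+\sum_i\frac{\ii}{2}\int_{\partial\Delta_i}F_i\,d\overline{F_i}.
\end{equation}
By Stokes' theorem, it does not depend on the discs. We define in the same
way the regularized area of a region whose boundary avoids the $x_i$. If
$\Delta_i=\{|t|\le\rho\}$ and $\w=\sum_{j\ge0}d_jt^{\mu_i+j}dt$ there,
then the $i$-th boundary term is
\begin{equation}\label{eq:disc}
\pi\sum_{j\ge0}\frac{|d_j|^2\rho^{2(\mu_i+j+1)}}{\mu_i+j+1}.
\end{equation}
This equals $\iint_{\Delta_i}|\w|^2$ when $\mu_i>-1$. The function $A$ is
continuous in $(\mu,x)$, and its sign is well defined on $X$.

Put $V_0=H^1(T;\cL)$. The natural map $V\to V_0$ is surjective
\cite[(4.1)]{Ma}, and $V=V_0$ if $\mu$ is non-integral. The space $V_0$ is
isomorphic to the cohomology group with compact support. The pairing
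$\frac{\ii}2\iint\varphi\wedge\overline\psi$ defines on it a
non-degenerate, monodromy invariant Hermitian form $h$. Its signature
$(p,q)$ is given by
\begin{equation}\label{eq:signature}
p=\sum_i\{-\mu_i\}-1,\qquad q=\sum_i\{\mu_i\}-1,
\end{equation}
where $\{\cdot\}$ is the fractional part \cite[Corollary 2.21]{DM}.
Subtracting from $\w$ the differentials of cut-offs of the $F_i$ and
applying Stokes' theorem, we obtain
\begin{equation}\label{eq:Ah}
A(\w)=h(v,v),\qquad\textrm{where $v$ is the image of $[\w]$ in $V_0$}.
\end{equation}
For real non-integral $\mu$, we set
$$\B=\{[v]\in\P(V)\mid h(v,v)>0\},\qquad
\cN=\{[v]\in\P(V)\mid h(v,v)=0\}.$$

\section{The monodromy group}

In this section, $\mu$ is non-integral and $n\ge4$. Then $\Gamma$ is
irreducible \cite{MS}.

Let $g_1,\dots,g_n$ be standard generators of $\pi_1(T)$ with
$g_1\cdots g_n=1$, and let $\l$ be the character with $\l(g_i)=\l_i$.
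Each element of $V$ is represented by a unique cocycle $u$ satisfying
$$u(gg')=u(g)+\l(g)u(g'),\qquad u(g_n)=0.$$
We use $u(g_2),\dots,u(g_{n-1})$ as coordinates. The monodromy is then the
reduced Gassner representation. Its matrices are Laurent polynomials in the
$\l_i$, and they become the unit matrix when all $\l_i=1$.

The Dehn twist around $I=\{1,\dots,k\}$ $(2\le k\le n-2)$ acts by
\begin{equation}\label{eq:twist}
u(g_i)\mapsto\l_Iu(g_i)+(1-\l_i)u(g_1\cdots g_k)\quad(i\in I),
\end{equation}
and fixes the other $u(g_i)$. By symmetry, a twist around any $I$ with
$2\le\#I\le n-2$ is represented by an operator $T_I$ with the following
properties. If $\l_I=1$, then $T_I$ is a transvection. If $\l_I\ne1$, then
$$T_I=1+(\l_I-1)P_I$$
for an idempotent $P_I$ of rank $\#I-1$.

Place the $x_i$ on a circle, and let $r_{ij}$ be the operator
$T_{\{i,j\}}$ for the chord from $x_i$ to $x_j$. The $r_{ij}$ generate
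$\Gamma$. Each is a pseudo-reflection, that is, $r_{ij}-1$ has rank one,
and $\det r_{ij}=\l_i\l_j$. By (\ref{eq:twist}), $r_{ij}$ and $r_{ik}$ do
not commute for $j\ne k$; see also \cite[Theorem 11.1]{Ma}.

\begin{proposition}\label{prop:zariski}
Suppose that $N\ge3$ and that $\Gamma$ is infinite. Then $\Gamma$ is
Zariski dense in $PGL(V)$ unless all $\l_i=-1$. In every case, the identity
component of its Zariski closure acts transitively on $\P(V)$.
\end{proposition}

\begin{proof}
Let $G\subset GL(V)$ be the Zariski closure of the group generated by the
$r_{ij}$ and the scalars. We first note the following.

\smallskip\noindent
$(*)$ If for each $i$ there is at most one $j\ne i$ with $\l_i\l_j\ne-1$,
then $G$ contains a transvection.

\smallskip\noindent
Indeed, since $n\ge5$, any two indices $i,i'$ admit a third index $j$ with
$\l_i\l_j=\l_{i'}\l_j=-1$. So all $\l_i$ are equal to one square root of
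$-1$. Then $4$ divides $n$, we have $n\ge8$, and $T_I$ is a transvection
for $\#I=4$.

The group $G$ permutes transitively the isotypic components of $V$ under
its identity component $G^0$. Suppose that there are several. Some $r_{ij}$
moves one of them, and $r_{ij}-1$ is injective on it. Hence they are lines,
and $G$ consists of monomial matrices. A monomial pseudo-reflection is
diagonal or has determinant $-1$. For each $i$ at most one $r_{ij}$ is
diagonal, because diagonal matrices commute. By $(*)$, $G$ contains a
transvection. This is impossible, since monomial matrices are
diagonalizable.

Thus $V=V_1\otimes V_2$, where $G^0$ acts irreducibly on $V_1$ and
trivially on $V_2$, and each element of $G$ has the form
$\gamma_1\otimes\gamma_2$. If both factors had dimension at least $2$, no
such element would be a pseudo-reflection. As $\Gamma$ is infinite,
$\dim V_1>1$. Hence $G^0$ is irreducible.

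By \cite[Theorem 1.5]{Kat}, an irreducible semisimple Lie subalgebra of
$\mathfrak{gl}(V)$ normalized by a pseudo-reflection $r$ is
$\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. The second
case requires $\det r=-1$, and the third requires $\det r=1$. We apply this
to the derived algebra of $\mathrm{Lie}\,G$. The second case is excluded by
$(*)$. In the third case all $\l_i\l_j=1$, so all $\l_i=-1$. Finally, both
$SL(V)$ and $Sp(V)$ are transitive on $\P(V)$.
\end{proof}

\begin{cor}\label{cor:dense}
If $\mu$ is real, $N\ge3$ and $\Gamma$ is not discrete, then $\Gamma$ is
dense in $PU(h)$.
\end{cor}

\begin{proof}
If all $\l_i=-1$, the monodromy matrices are integral and $\Gamma$ is
discrete. So $\Gamma$ is Zariski dense. The Lie algebra of its closure in
$PU(h)$ is non-zero and normalized by $\Gamma$. Its complexification is
therefore $\mathfrak{sl}(V)$.
\end{proof}

We call an element of $\Gamma$ \emph{proximal} if it has a simple
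eigenvalue whose modulus exceeds that of all the others. Its powers
contract the complement of a hyperplane to one point, the attracting point.
By irreducibility, a non-empty invariant subset of $\P(V)$ lies in no
hyperplane. Therefore \emph{every non-empty closed invariant set contains
the attracting point of every proximal element}.

\begin{lemma}\label{lem:ball}
Suppose that $\mu$ is real and $\min(p,q)=1$. Then $\Gamma$ contains a
proximal element, and every non-empty closed invariant subset of $\P(V)$
contains $\cN$.
\end{lemma}

\begin{proof}
The group $\Gamma$ depends only on the $\l_i$, and complex conjugation
exchanges $p$ and $q$. So we may assume that $p=1$ and $-1<\mu_i<0$ for all
$i$. Then $\B$ is a ball with boundary $\cN$.

If $\Gamma$ is discrete, it is a lattice \cite{Mo}. Indeed, by
\cite[Theorem 0.2]{Th}, the completion of $X$ for the metric pulled back
from $\B$ is a cone manifold of finite volume. Almost every geodesic from a
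point of $X$ avoids the singular set, so $\Omega$ has full measure in $\B$
and $\Gamma\backslash\B$ has finite volume.

If $\Gamma$ is not discrete, it is dense in $PU(h)$. For $N\ge3$ this is
Corollary \ref{cor:dense}. For $N=2$, an irreducible subgroup that is
neither discrete nor dense preserves a geodesic of the disc. The elements
$r_{12},r_{13},r_{23}$ are non-trivial and have eigenvalues of modulus one,
so each would exchange the ends of this geodesic. This is impossible, since
their product in a suitable order is $1$ in $\Gamma$.

A lattice or a dense subgroup of $PU(1,N-1)$ contains loxodromic elements,
and all its orbits on $\cN$ are dense. A loxodromic element is proximal and
has its attracting point in $\cN$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:finite}
For each $N\ge3$, there are only finitely many $(\l_1,\dots,\l_n)$ with
$|\l_i|=1$ for which $\Gamma$ is infinite and discrete.
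\end{proposition}

\begin{proof}
We use the Zassenhaus lemma \cite[Theorem 8.16]{R}: there is a neighborhood
$Z$ of $1$ in $PGL_N(\C)$ whose intersection with any discrete subgroup
lies in a connected nilpotent Lie subgroup.

Suppose that there is an infinite sequence of distinct such tuples. Passing
to a subsequence, we assume that it converges to $(\l_1^0,\dots,\l_n^0)$,
that all the groups are Zariski dense, and that each $\l_I$ either is
constant or takes distinct values.

We claim that $\l_I^0=1$ if $\l_I$ is not constant and $2\le\#I\le n-2$.
Otherwise the idempotents $P_I$ stay bounded. By discreteness the $\l_I$
are roots of unity, and their orders tend to infinity. So suitable powers
$1+(\zeta-1)P_I$ of $T_I$, with $\zeta\ne1$, tend to $1$. Their conjugates
by words of length at most $N^2$ in the $r_{ij}^{\pm1}$ also tend to $1$,
and eventually lie in $Z$. Elements of finite order in a connected
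nilpotent Lie group are central. Hence these conjugates commute in
$PGL(V)$, and, being close to $1$, they commute in $GL(V)$. Thus the
corresponding conjugates of $P_I$ span a commutative subspace of
$\mathrm{End}(V)$. This subspace is invariant under $\Gamma$, because the
spans for increasing word length stabilize within $N^2$ steps. It contains
the non-scalar element $P_I$, which contradicts Zariski density.

For a term far along the sequence, write $\l_i=\l_i^0e^{2\pi\ii\e_i}$ with
small real $\e_i$, not all zero. By the claim and $n\ge5$, we have
$\l_I^0=1$ whenever $\#I\in\{2,3\}$ and $\sum_{i\in I}\e_i\ne0$. Let $l$ be
an index with $|\e_l|$ minimal. There are distinct $i,j\ne l$ such that
$$\e_i+\e_j\ne0,\qquad\e_i+\e_j+\e_l\ne0.$$
In fact, if $\e_l=0$, take any pair with non-zero sum. If $\e_l\ne0$, take
$\e_i$ and $\e_j$ of the same sign. It follows that $\l_l^0=1$. For any
other $k$, either $\e_k+\e_l\ne0$ or $|\e_k|$ is also minimal, and in both
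cases $\l_k^0=1$.

Thus all the $r_{ij}$ tend to $1$. The groups are then eventually
nilpotent, a contradiction.
\end{proof}

\section{Coalescence of singular points}

In this section, integral exponents are allowed. Let $2\le\#I\le n-2$, and
put
$$\sigma=\mu_I+1,\qquad\mu'=\big(\mu_I,(\mu_j)_{j\notin I}\big),\qquad
\mu''=\big((\mu_i)_{i\in I},-\sigma-1\big).$$
We mark the objects attached to $\mu'$ and $\mu''$ by one and two primes.
Let $y=(0,(y_j)_{j\notin I})$ and $w=((w_i)_{i\in I},\infty)$ be
configurations for $\mu'$ and $\mu''$. For small $z\ne0$, we set
\begin{equation}\label{eq:open}
x_i=zw_i\quad(i\in I),\qquad x_j=y_j\quad(j\notin I).
\end{equation}
With $t=zt'$, we have
\begin{equation}\label{eq:two-scales}
\w_x=\prod_{i\in I}\Big(1-\frac{zw_i}{t}\Big)^{\mu_i}\w'_y(t)
=z^\sigma\prod_{j\notin I}(zt'-y_j)^{\mu_j}\,\w''_w(t').
\end{equation}

Assume in the rest of this section that $\sigma\notin\Z$. We recall the
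resulting form of the Schwarz map; compare \cite{DM} and \cite[\S1]{Lo}.
Normalize two of the $y_j$ to be $1,\infty$ and two of the $w_i$ to be
$0,1$. Relative twisted cycles for $\mu'$ are compact and avoid $t=0$, and
those for $\mu''$ are compact and avoid $t'=\infty$. By
(\ref{eq:two-scales}), both give cycles for $\mu$ when $z$ is small. The
periods over them form vectors
$$f(z,y,w)\in V',\qquad z^\sigma g(z,y,w)\in V'',$$
where $f$ and $g$ are holomorphic near $\{0\}\times\wt X'\times\wt X''$.
Moreover $f(0,y,w)=[\w'_y]$, and $g(0,y,w)$ is $[\w''_w]$ times a nowhere
vanishing function of $y$.

These $N'+N''=N$ periods are linearly independent. Indeed, $z^\sigma$ is
not single valued, so a linear relation splits into one for $f$ and one for
$g$. Both are trivial by Theorem \ref{th:local} applied at $z=0$. Hence we
obtain an identification $V=V'\oplus V''$ under which
\begin{equation}\label{eq:S}
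S=[f:z^\sigma g].
\end{equation}
This holds for $(y,w)\in\wt X'\times\wt X''$ and for $\log z$ in a left
half plane depending on $(y,w)$.

\begin{proposition}\label{prop:glue}
\begin{enumerate}
\item If $\sigma\notin\R$, then $[v':v'']\in\Omega$ for all non-zero
$v',v''$ with $[v']\in\Omega'$ and $[v'']\in\Omega''$.
\item If $\sigma>0$, $\Omega'=\P(V')$ and $\Omega''=\P(V'')$, then $\P(V')$
has an open neighborhood $W$ in $\P(V)$ such that $W-\P(V')\subset\Omega$.
\item If $\mu$ is real and non-integral, $N'\ge2$, and $\Gamma'$ contains a
proximal element, then $\Gamma$ contains a proximal element with attracting
point in $\P(V')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{th:local}, we can use $z$, $\xi'=[f]$ and $\xi''=[g]$ as
local coordinates near any point with $z=0$. Choose local holomorphic lifts
$v'(\xi')$ and $v''(\xi'')$. Then $S=[v':z^\sigma\kappa v'']$ for a nowhere
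vanishing holomorphic function $\kappa$. Replacing the coordinate $z$ by
$\zeta=z\kappa^{1/\sigma}$, we have
$$S=[v'(\xi'):\zeta^\sigma v''(\xi'')].$$
Here $\log\zeta$ runs over a left half plane, locally uniformly in
$(\xi',\xi'')\in\Omega'\times\Omega''$. If $\sigma\notin\R$, then
$\zeta^\sigma$ takes every non-zero value there, which gives (1). If
$\sigma>0$, it takes every small non-zero value. Since
$\P(V')\times\P(V'')$ is compact, this gives (2).

For (3), move $y$ along a loop in $X'$, with $w$ and a sufficiently small
$z$ fixed. By (\ref{eq:two-scales}), $f$ is transformed by the monodromy
matrix for $\mu'$, and $g$ is multiplied by a scalar of modulus one. This
matrix preserves $h'$, so its determinant has modulus one. If it is
proximal, its largest eigenvalue therefore has modulus greater than one.
\end{proof}

\section{The image for non-real parameters}

\begin{theorem}\label{th:nonreal}
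Suppose that $\mu\notin\R^n$. Then $\P(V)-\Omega$ is contained in a union
of $N$ hyperplanes. If moreover $\mu$ is non-integral and $N\ge3$, then
$\Omega=\P(V)$.
\end{theorem}

\begin{proof}
We show by induction on $n$ that $V$ has linear coordinates such that
$\Omega$ contains every point with no zero coordinate. This is clear for
$n=3$. For $n\ge4$, number the exponents so that their imaginary parts
decrease. These imaginary parts have sum zero and are not all zero, so
$\mu_1+\mu_2\notin\R$. Take $I=\{1,2\}$. Then $\mu'$ is non-real, and
$\Omega''=\P(V'')$ is a point. Proposition \ref{prop:glue} (1) completes
the induction.

Now let $\mu$ be non-integral and $N\ge3$. The group $\Gamma$ is infinite,
since $|\l_1\l_2|\ne1$. By Proposition \ref{prop:zariski}, every non-empty
invariant subset of $\P(V)$ is Zariski dense. Hence $\P(V)-\Omega$ is
empty.
\end{proof}

\section{The sign of the regularized area}

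In this section, all exponents are real.

\begin{lemma}\label{lem:limit}
Suppose that no $\mu_i$ is a negative integer, and let $z\to0$ in
(\ref{eq:open}). Then $A(\w_x)\to A(\w'_y)$ if $\mu_I>-1$, and
$A(\w_x)\to+\infty$ if $\mu_I=-1$.
\end{lemma}

\begin{proof}
Fix $R>2\max_i|w_i|$ and a small $\delta>0$, and use
(\ref{eq:two-scales}). The regularized area of $\{|t|\ge\delta\}$ converges
to that for $\w'_y$. The regularized area of $\{|t|\le R|z|\}$ is
$O(|z|^{2\sigma})$. On the annulus between them, $|\w_x|$ is comparable to
$|t|^{\sigma-1}|dt|$. So the area of the annulus is $O(\delta^{2\sigma})$
if $\sigma>0$, and tends to $+\infty$ if $\sigma=0$. Let $z\to0$ and then
$\delta\to0$.
\end{proof}

A \emph{contraction} of $\mu$ is a tuple with at least three entries
obtained as follows: choose disjoint sets $I$ with $\#I\ge2$ and
$\mu_I>-1$, and replace each $(\mu_i)_{i\in I}$ by the single exponent
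$\mu_I$. We count $\mu$ itself as a contraction. A contraction of a
non-integral $\mu$ may have entries in $\N_0$.

\begin{lemma}\label{lem:contraction}
Let $\mu$ be non-integral and $s=\pm1$. If $sA>0$ at every configuration
for $\mu$, then the same holds for every contraction of $\mu$.
\end{lemma}

\begin{proof}
By repeated use of Lemma \ref{lem:limit}, we have
\begin{equation}\label{eq:weak}
sA\ge0\quad\textrm{for all contractions and all configurations}.
\end{equation}
Suppose that $A(\w_{y^0})=0$ for a contraction $\nu$ and a configuration
$y^0$. In this proof $T$, $V_0$ and $\w_y$ refer to $\nu$. Let $v(y)$ be the
class of $\w_y$ in $V_0$. By Theorem \ref{th:local}, the map
$(\kappa,y)\mapsto\kappa v(y)$ is a submersion. A non-degenerate Hermitian
form takes both signs near a non-zero null vector. So (\ref{eq:Ah}) and
(\ref{eq:weak}) give $v(y^0)=0$. In particular, $y\mapsto v(y)$ is itself a
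submersion at $y^0$.

Thus $\w_{y^0}=dF$ for a function $F$ on $T$ with the same multipliers as
$\w_{y^0}$. Near each puncture of $T$, it is the primitive used in
(\ref{eq:area}). By Lemma \ref{lem:exact}, $F$ is non-zero at some singular
point with exponent $k\in\N_0$. We keep this point at $t=0$. Since $\mu$ is
non-integral, it comes from a set $I$ with $\#I\ge2$ and $\mu_I=k$. We will
separate the points of $I$ again and show that the area takes both signs.

Write
$$\prod_{i\in I}\Big(1-\frac{zw_i}{t}\Big)^{\mu_i}
=\sum_{l\ge0}e_l(w)\frac{z^l}{t^l}.$$
The coefficient of $w_i^{k+1}$ in $e_{k+1}(w)$ is
$\pm\binom{\mu_i}{k+1}\ne0$, so we can fix distinct $w_i$ with
$e_{k+1}(w)\ne0$. Choose a basis of $H_1(T;\cL)$ consisting of cycles
outside a small disc $\{|t|\le\delta\}$. By the implicit function theorem,
there is a holomorphic $y(z)$ with $y(0)=y^0$ such that
$$\w_z=\prod_{i\in I}\Big(1-\frac{zw_i}{t}\Big)^{\mu_i}\w_{y(z)}$$
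has zero periods over these cycles. Since $\w_y$ has order exactly $k$ at
$0$, we have
\begin{equation}\label{eq:residue}
r(z):=\int_{|t|=\delta}\w_z=r_0z^{k+1}+O(z^{k+2}),\qquad r_0\ne0.
\end{equation}

Since $H^2(T;\cL)=0$, the residue map $H^1(T-\{0\};\cL)\to\C$ is
surjective. So we can fix a smooth closed twisted $1$-form $\eta$ on
$T-\{0\}$ that has zero periods over the chosen cycles, vanishes near the
punctures of $T$, and equals $dt/(2\pi\ii\,t)$ for $|t|\le\delta$. Put
$\rho=R|z|$ with $R>2\max_i|w_i|$. The chosen cycles and the circle
$|t|=\delta$ span the twisted homology group of $T-\{|t|<\rho\}$. On this
region, we therefore have
$$\w_z=dF_z+r(z)\eta$$
for a unique smooth function $F_z$ with the same multipliers.

We next show that
\begin{equation}\label{eq:Fz}
F_z\to F(0)\quad\textrm{uniformly on }|t|=\rho.
\end{equation}
The value $F_z(t)$ is $(\l-1)^{-1}$ times the integral of $dF_z$ along a
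loop at $t$ with multiplier $\l\ne1$. Hence $F_z\to F$ on $|t|=\delta$. Now
integrate $dF_z$ radially from $|t|=\delta$ to $|t|=\rho$. On this annulus
$\w_z/dt$ is bounded, because $k\ge0$, and it converges to $dF/dt$ locally
uniformly away from $0$. Also $r(z)\log\rho\to0$. This proves
(\ref{eq:Fz}).

We compute the regularized area of $\{|t|\ge\rho\}$ by Stokes' theorem.
Near the punctures of $T$, the function $F_z$ is the primitive used in
(\ref{eq:area}), so the boundary terms there cancel. What remains is
$$-\mathrm{Im}\big(r(z)\overline{M_z}\big)
-\frac{\ii}2\int_{|t|=\rho}F_z\,d\overline{F_z}
+|r(z)|^2\,\frac{\ii}2\iint_{|t|\ge\rho}\eta\wedge\overline\eta,$$
where $M_z$ is the mean of $F_z$ on $|t|=\rho$. On this circle $F_z$ is
single valued and has total variation $O(|z|^{k+1})$. So the second term is
$O(|z|^{2k+2})$. The third term is $O(|z|^{2k+2}\log|z|^{-1})$. By
(\ref{eq:two-scales}), the regularized area of $\{|t|\le\rho\}$ is
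$O(|z|^{2k+2})$. With (\ref{eq:residue}) and (\ref{eq:Fz}), we obtain
$$A(\w_z)=-\mathrm{Im}\big(r_0\overline{F(0)}\,z^{k+1}\big)+o(|z|^{k+1}).$$
Since $r_0F(0)\ne0$, this takes both signs. But the exponents of $\w_z$
form a contraction of $\mu$, which contradicts (\ref{eq:weak}).
\end{proof}

\begin{proposition}\label{prop:open}
For $s=\pm1$, the set of real non-integral $\mu$ such that $sA>0$ on all of
$X$ is open in the hyperplane $\sum_i\mu_i=-2$.
\end{proposition}

\begin{proof}
Let $\mu$ belong to this set. Suppose that $\mu^k\to\mu$, and that the
forms $\w_k$ with exponents $\mu^k$ at configurations $x^k$ satisfy
$sA(\w_k)\le0$. We may assume that $x^k$ converges to a stable $n$-pointed
tree of projective lines.

For each component $C$ of the tree, there are projective coordinates $t_C$,
depending on $k$, in which the $x_i^k$ converge to the marked points and
nodes of $C$. We take these limits to be finite. Then
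$$|\w_k|=\kappa_C\Big|\prod_i(t_C-x_i^k)^{\mu_i^k}dt_C\Big|$$
for a constant $\kappa_C>0$ depending on $k$. The form on the right
converges to a form $\w_C$. Its exponent at a node is $\mu_I$, where $I$ is
the set of indices of the points converging to that node. We call $C$
\emph{dominant} if $\mu_I>-1$ at all of its nodes.

Let $A_C(\delta)$ be the regularized area for $\w_C$ outside the discs of
radius $\delta$ around the nodes. If $C$ is dominant, then
$A_C(\delta)\to A(\w_C)$ as $\delta\to0$, and $sA(\w_C)>0$ by Lemma
\ref{lem:contraction}. If $C$ is not dominant, then
$A_C(\delta)\to+\infty$.

For fixed small $\delta$ and large $k$, the sphere is the union of these
regions and of one annulus for each node. The annuli contain no singular
points. Hence
\begin{equation}\label{eq:sum}
A(\w_k)=\sum_C\kappa_C^2\big(A_C(\delta)+o(1)\big)
+\sum_{\rm annuli}\iint|\w_k|^2\qquad(k\to\infty).
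\end{equation}
If $s=1$, every term is positive for small $\delta$ and large $k$, a
contradiction.

Let $s=-1$. By Lemma \ref{lem:limit}, no node has exponent $-1$. So the two
components through a node can be named $C$ and $C'$ in such a way that the
exponents there are $\sigma-1$ on $C$ and $-\sigma-1$ on $C'$, with
$\sigma=\mu_I+1>0$. Center $t_C$ at one of the $x_i^k$ $(i\in I)$, and let
$\e_k\to0$ be the diameter of this cluster. The coordinates $t_{C'}$ and
$t_C/\e_k$ differ by a relatively compact sequence of projective
transformations. With $\sigma_k=\mu_I^k+1$, formula (\ref{eq:two-scales})
gives
$$\kappa_{C'}=O(\e_k^{\sigma_k}\kappa_C)=o(\kappa_C).$$
For small $\delta$ and large $k$, the annulus at this node lies in
$\{2\e_k\le|t_C|\le2\delta\}$. There $|\w_k|$ is comparable to
$\kappa_C|t_C|^{\sigma_k-1}|dt_C|$. So its area is at most
$M\kappa_C^2\delta^\sigma$, with $M$ independent of $k$ and $\delta$.

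Put $\kappa=\max_C\kappa_C$. We have shown that $\kappa_C=o(\kappa)$ unless
$C$ is dominant. Hence the first sum in (\ref{eq:sum}) is at most
$(-M'+o(1))\kappa^2$, where $M'>0$ is independent of small $\delta$. We
choose $\delta$ so small that the second sum is at most $M'\kappa^2/2$ for
large $k$. Then $A(\w_k)<0$ for large $k$, a contradiction.
\end{proof}

\begin{theorem}\label{th:sign}
Suppose that $\mu$ is real and non-integral, that some $\mu_i<-1$, and that
$h$ is indefinite. Then $A$ takes both signs on $X$. In particular,
$\Omega\cap\cN\ne\emptyset$.
\end{theorem}

\begin{proof}
We may assume that $\mu_1<-1$. Consider the convex set
$$\cA=\Big\{\nu\in\R^n\;\Big|\;\sum_i\nu_i=-2,\quad
\lfloor\mu_i\rfloor<\nu_i<\lfloor\mu_i\rfloor+1\Big\}.$$
For $\nu\in\cA$, if $A$ vanishes at some point of $X$, then it takes both
signs, by Theorem \ref{th:local} and (\ref{eq:Ah}). So $\cA$ is the
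disjoint union of three sets $\cA_+$, $\cA_-$ and $\cA_0$, on which $A$ is
everywhere positive, is everywhere negative, and takes both signs,
respectively. The first two are open by Proposition \ref{prop:open}, and
the third is open by continuity. Hence one of them is the whole of $\cA$.

By (\ref{eq:signature}), the fractional parts of the entries of
$\nu\in\cA$ have sum $q+1$. Since $p,q\ge1$, both $q$ and $q+1$ lie
strictly between $0$ and $n-1$. So for each of the two negative integers
$-l=\lfloor\mu_1\rfloor$ and $-l=\lfloor\mu_1\rfloor+1$, there is a boundary
point $\nu^0$ of $\cA$ with $\nu_1^0=-l$ and $\nu_i^0\notin\Z$ for $i\ne1$.

Fix a configuration at which the form with exponents $\nu^0$ has non-zero
residue at $x_1$. This holds when $x_2$ is close to $x_1$, because
$\binom{\nu_2^0}{l-1}\ne0$. Let $\nu\in\cA$ tend to $\nu^0$. By
(\ref{eq:disc}),
$$A=\frac{\pi|d_{l-1}|^2}{\nu_1+l}+O(1),$$
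where $d_{l-1}$ tends to this residue. So $A\to+\infty$ for the first
choice of $l$, and $A\to-\infty$ for the second. Therefore $\cA\ne\cA_-$
and $\cA\ne\cA_+$, and we conclude that $\cA=\cA_0$. The last assertion
follows since $X$ is connected.
\end{proof}

\section{The image for real parameters}

In this section, $\mu$ is real and non-integral.

\begin{theorem}\label{th:pole}
Suppose that some $\mu_i<-1$. If $h$ is indefinite, or if $N\ge3$ and
$\Gamma$ is infinite, then $\Omega=\P(V)$.
\end{theorem}

\begin{proof}
If $h$ is definite, the infinite group $\Gamma$ is not discrete in the
compact group $PU(h)$. By Corollary \ref{cor:dense}, all its orbits in
$\P(V)$ are dense. So all of them meet $\Omega$, and $\Omega=\P(V)$.

For indefinite $h$, we prove by induction on $N$ that $\Omega=\P(V)$ and
that $\Gamma$ contains a proximal element. Let $K=\P(V)-\Omega$, a closed
invariant set.

Suppose first that $\min(p,q)=1$. By Theorem \ref{th:sign}, $K$ does not
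contain $\cN$. Both assertions then follow from Lemma \ref{lem:ball}.

Now let $p,q\ge2$, so that $n\ge6$. Number the exponents so that
$\mu_n<-1$ and $\mu_1\ge\dots\ge\mu_{n-1}$. We claim that
\begin{equation}\label{eq:three}
\mu_1+\mu_2>-1,\qquad\mu_1+\mu_3>-1,\qquad\mu_1+\mu_2+\mu_3>-1.
\end{equation}
This is clear if $\mu_3\ge0$. If $\mu_3<0$, then
$\mu_1+\dots+\mu_k\ge-2-\mu_n>-1$ for $2\le k\le n-1$. Together with
$2(\mu_1+\mu_3)\ge\mu_1+\dots+\mu_4$, this proves (\ref{eq:three}).

We choose a set $I$ as follows, and compute signatures by
(\ref{eq:signature}).
\begin{enumerate}
\item If $\mu_1+\mu_j\notin\Z$ for $j=2$ or $j=3$, take $I=\{1,j\}$. Then
$h'$ has signature $(p-1,q)$ or $(p,q-1)$, and $\P(V'')$ is a point.
\item Otherwise take $I=\{1,2,3\}$. Modulo $\Z$, we have
$\mu''\equiv(\mu_1,-\mu_1,-\mu_1,\mu_1)$. So $h''$ has signature $(1,1)$,
and $h'$ has signature $(p-1,q-1)$.
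\end{enumerate}
In both cases $\sigma$ is positive and not an integer. The tuple $\mu'$ has
the entry $\mu_n<-1$, and $\mu''$ has the entry $-\sigma-1<-1$. By
induction, $\Omega'=\P(V')$, $\Omega''=\P(V'')$, and $\Gamma'$ contains a
proximal element. By Proposition \ref{prop:glue}, $\Gamma$ contains a
proximal element with attracting point $\xi\in\P(V')$, and
$K\cap W\subset\P(V')$ for an open neighborhood $W$ of $\P(V')$.

Suppose that $K\ne\emptyset$. By compactness, it contains a minimal
non-empty closed invariant set $K_0$. Since $\xi\in K_0$, the set
$K_0\cap W$ is non-empty and open in $K_0$. By minimality its translates
cover $K_0$, and by compactness finitely many suffice. Thus $K_0$ lies in
finitely many translates of the proper subspace $\P(V')$. But $K_0$ is
Zariski dense by Proposition \ref{prop:zariski}. Hence $K=\emptyset$.
\end{proof}

For $m\ge2$, let $E_m$ be the set of real non-integral $\mu$ with all
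$\mu_i>-1$ for which $\Gamma$ is infinite and discrete.

\begin{theorem}\label{th:L2}
Let $m\ge2$. The set $E_m$ is finite and consists of rational vectors. If
all $\mu_i>-1$, $\Gamma$ is infinite and $\mu\notin E_m$, then
$\Omega=\B$.
\end{theorem}

\begin{proof}
The conditions $\mu_i>-1$ and $\sum_i\mu_i=-2$ define a bounded set. So
$E_m$ is finite by Proposition \ref{prop:finite}. If $\Gamma$ is discrete,
each eigenvalue $\l_i\l_j$ of $r_{ij}$ is a root of unity. Then all
$\mu_i+\mu_j$ are rational, and so are all $\mu_i$.

If all $\mu_i>-1$, then $A(\w)=\iint|\w|^2>0$, so that $\Omega\subset\B$.
If moreover $\Gamma$ is not discrete, it is dense in $PU(h)$ by Corollary
\ref{cor:dense}. The group $PU(h)$ is transitive on $\B$. Hence every orbit
of $\Gamma$ in $\B$ meets the open invariant set $\Omega$.
\end{proof}

\begin{example}
Let $m=2$ and $\mu=\frac15(-2,-2,-2,-2,-2)$. By \cite{DM}, $\Gamma$ is a
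cocompact lattice, and $\Omega$ is the ball $\B$ with the mirrors of the
conjugates of the $r_{ij}$ removed. So exceptions are needed in Theorem
\ref{th:L2}. Any other $\nu\in\mu+\Z^5$ with sum $-2$ gives the same group
$\Gamma$ and has an entry less than $-1$. By Theorem \ref{th:pole}, its
Schwarz map is onto $\P^2$.
\end{example}

\section{The holonomy of affine structures on the sphere}

A primitive $F$ of $\w_x$ is the developing map of a complex affine
structure with cone angle $2\pi(\mu_i+1)$ at $x_i$. The functions $1$ and
$F$ form a basis of solutions to the Fuchsian equation
\begin{equation}\label{eq:fuchs}
\frac{d^2F}{dt^2}-\Big(\sum_{i=1}^n\frac{\mu_i}{t-x_i}\Big)\frac{dF}{dt}=0,
\end{equation}
which has no singular points other than the $x_i$. Let $\Pi$ be the
fundamental group of the sphere with $n$ punctures. A point $x\in\wt X$
includes a marking, so the continuation of $F$ defines a representation
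$\Pi\to\mathrm{Aff}(\C)$, called the holonomy.

Let $\mu$ be non-integral. A representation $\varrho$ with linear parts
$\l_i$ has the form $\varrho(g)(F)=\l(g)F+u(g)$ for a cocycle $u$. It is
non-abelian if and only if the class $v_\varrho\in V$ of $u$ is non-zero.
In that case, the line through $v_\varrho$ determines $\varrho$ up to
conjugation. For real $\mu$, we call $h(v_\varrho,v_\varrho)$ the volume of
$\varrho$. Its sign is invariant under conjugation.

\begin{cor}\label{cor:hol}
Let $n\ge5$, and let $\mu$ be non-integral with $\Gamma$ infinite and
$\mu\notin E_{n-3}$. The last two conditions hold whenever
$\mu\notin\mathbb Q^n$. Let $\varrho:\Pi\to\mathrm{Aff}(\C)$ be a
non-abelian representation with linear parts $e^{2\pi\ii\mu_i}$.
\begin{enumerate}
\item If all the angles $2\pi(\mu_i+1)$ are positive real numbers, then
$\varrho$ is the holonomy of a flat metric on the sphere with exactly these
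cone angles if and only if its volume is positive.
\item Otherwise, $\varrho$ is always the holonomy of an affine structure
with exactly these cone angles. Equivalently, it is the monodromy of
(\ref{eq:fuchs}) for some $x\in\wt X$.
\end{enumerate}
\end{cor}

\begin{proof}
The holonomy of a primitive of $\w_x$ has the class $[\w_x]$. Hence
$\varrho$ is a holonomy if and only if the line through $v_\varrho$ belongs
to $\Omega$. If $\mu\notin\mathbb Q^n$, then some $r_{ij}$ has infinite
order in $\Gamma$, and $\mu\notin E_{n-3}$ by Theorem \ref{th:L2}. The
assertions follow from Theorems \ref{th:nonreal}, \ref{th:pole} and
\ref{th:L2}.
\end{proof}

\end{document}
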